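# Weak-type oscillation characterisations of Sobolev energies in every walk dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hytönen and Korte characterised the Sobolev space of a complete doubling space with a Poincaré inequality by a weak-$L^p$ norm of mean oscillations. We prove this characterisation for every local $p$-energy that satisfies a Poincaré inequality and a capacity upper bound with a general scale function. This includes Dirichlet forms with sub-Gaussian heat kernel estimates and all $p$-energies on the Sierpiński carpet; the energy measures may be singular. Completeness is not needed, and finiteness of a lower limit already implies finite energy. The lower bound holds as a $\Gamma$-liminf inequality, for all $p\ge1$ and without any Poincaré inequality. The same results hold for Nguyen's functional.

## 1. Introduction

Throughout, $(X,d)$ is a metric space and $\mu$ is a doubling Borel measure, positive and finite on balls. Balls are open and have a specified centre and radius $r_B$. Functions are real-valued and measurable. We write $\langle f\rangle_B$ for the mean of $f$ on $B$, and
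$$m_f(B)=\langle|f-\langle f\rangle_B|\rangle_B,\qquad \mathrm{Vol}(x,y)=\mu(B(x,d(x,y))),$$
with $m_f(B)=\infty$ if $f\notin L^1(B)$.

Fix $p\in[1,\infty)$ and a nondecreasing $\Psi:(0,\infty)\to(0,\infty)$ such that, for some $C,b>0$,
$$\Psi(2r)\le C\Psi(r),\qquad \Psi(r)\le C(r/R)^b\,\Psi(R)\quad(r\le R).\tag{1.1}$$
Put $d\nu(x,t)=d\mu(x)\,dt/(t\Psi(t))$. For open $U\subset X$ and $\kappa>0$, define
$$M_\kappa(f;U)=\kappa^p\,\nu\{(x,t):B(x,t)\subset U,\ m_f(B(x,t))>\kappa\},$$
$$I_\kappa(f;U)=\kappa^p\iint_{U\times U}\frac{1_{\{|f(x)-f(y)|>\kappa\}}}{\mathrm{Vol}(x,y)\,\Psi(d(x,y))}\,d\mu(x)\,d\mu(y).$$
We omit $U$ when $U=X$. The letter $J$ stands for either $M$ or $I$.

### 1.1. Previous results

The Hajłasz seminorm $\|f\|_{\dot M^{1,p}}$ is the infimum of $\|h\|_p$ over all $h\ge 0$ with $|f(x)-f(y)|\le d(x,y)(h(x)+h(y))$ for $x,y$ outside a null set.

Let $\Psi(t)=t^p$ with $p>1$, and let $X$ be complete and support a $(1,p)$-Poincaré inequality. Extending work of Frank [F1] and Bonk–Saksman [BS], Hytönen and Korte [HK] proved that
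$$\|f\|_{\dot M^{1,p}}^p\sim\sup_{\kappa>0}M_\kappa(f),\qquad f\in L^1_{\rm loc}.$$
They also showed that, *when these quantities are finite*, they are comparable to $\liminf_{\kappa\to0}M_\kappa(f)$.

The strongest related results I know of for $\Psi(t)=t^p$ are the following.

- Frank [F2] proved that on $\mathbb R^n$, for $p>1$, finiteness of $\liminf_{\kappa\to0}M_\kappa(f)$ already implies $f\in\dot W^{1,p}$.
- Hytönen, Yang, Yuan and Zhao [HYYZ] extended the supremum characterisation to the whole Brezis–Seeger–Van Schaftingen–Yung family on complete Poincaré spaces. Without a Poincaré inequality, for $p>1$ and $X$ complete, they bound the Sobolev energy by the *supremum* of $I_\kappa$, and by that of $M_\kappa$ under reverse doubling.
- On $\mathbb R^n$, the functional $I_\kappa$ is due to Nguyen [N1], the liminf bound to Bourgain–Nguyen [BN], and the $\Gamma$-convergence to Nguyen [N2]. Dai, Hytönen, Yang, Yuan and Zhao [DHYYZ] proved the liminf bound for $I_\kappa$ and related difference functionals, for $p\ge1$, on *complete spaces with a Poincaré inequality*. This answered a question of Di Marino–Squassina [DS].

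For energies on fractals, Shimizu [S] proved characterisations of Bourgain–Brezis–Mironescu type. Baudoin, Pinamonti and Yang [BPY] obtained a characterisation of Brezis–Van Schaftingen–Yung type, by the $L^{1,\infty}(\mu\otimes\mu)$ quasi-norm of $|f(x)-f(y)|^p/(\mathrm{Vol}(x,y)\Psi(d(x,y)))$. In that functional the threshold shrinks with the scale, whereas in $M_\kappa$ and $I_\kappa$ it is the same at all scales.

### 1.2. Setting

A **local $p$-energy** is a pair $(\mathcal C,\Gamma)$ of the following kind. The class $\mathcal C$ is a vector lattice of continuous functions that are bounded on balls. It contains the constants, and it contains every function that agrees on each ball with some member of $\mathcal C$. For $u\in\mathcal C$, $\Gamma(u)$ is a Borel measure, finite on balls, such that:

- **(E1)** $u\mapsto\Gamma(u)(A)^{1/p}$ is a seminorm for each bounded Borel set $A$;
- **(E2)** $\Gamma(u)(\{u=c\})=0$ for every $c\in\mathbb R$.

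We extend the energy to all measurable $f$ by relaxation. For bounded open $V$, set
$$\mathcal E(f;V)=\inf\Big\{\liminf_n\Gamma(u_n)(V):u_n\in\mathcal C,\ u_n\to f\text{ in measure on }V\Big\},$$
and let $\mathcal E(f)=\sup_V\mathcal E(f;V)$. By a diagonal argument, $\mathcal E(\cdot\,;V)$ is lower semicontinuous under convergence in measure on $V$.

Put $w(B)=\mu(B)/\Psi(r_B)$. We use two hypotheses.

- **(Cap)** For each ball $B$ there is $\phi\in\mathcal C$ with $1_B\le\phi\le1_{2B}$ and $\Gamma(\phi)(X)\le Cw(B)$.
- **(PI)** There is $\sigma\ge1$ such that $w(B)\,m_u(B)^p\le C\,\Gamma(u)(\sigma B)$ for all balls $B$ and all $u\in\mathcal C$.

Implicit constants depend only on $p$, the doubling constant, and the constants in (1.1) and in the hypotheses assumed.

**The Lipschitz energy.** Let $\Psi(t)=t^p$, and let $\mathcal C$ consist of the functions that are Lipschitz on every ball. Put $\Gamma(u)=(\operatorname{Lip}u)^p\mu$, where
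$$\operatorname{Lip}u(x)=\limsup_{y\to x}\frac{|u(y)-u(x)|}{d(x,y)}$$
and $\operatorname{Lip}u=0$ at isolated points. By doubling, $\operatorname{Lip}u$ vanishes at density points of $\{u=c\}$, so (E2) holds. Distance cutoffs give (Cap) on *every* doubling space, and the Poincaré inequality assumed in [HK] implies (PI).

In this case we write $\mathrm{Ch}_p$ for $\mathcal E$. It is the relaxation definition of the Cheeger energy, or of the total variation when $p=1$, localised to bounded sets.

### 1.3. Results

**Theorem 1.** *Let $p>1$, and let $(\mathcal C,\Gamma)$ be a local $p$-energy satisfying (Cap) and (PI). Then, for every measurable $f$ and with values in $[0,\infty]$,*
$$\mathcal E(f)\sim\sup_{\kappa>0}M_\kappa(f)\sim\liminf_{\kappa\to0}M_\kappa(f)\sim\sup_{\kappa>0}I_\kappa(f)\sim\liminf_{\kappa\to0}I_\kappa(f).$$

Theorem 1 follows from the next two results. In the first, exhaust $X$ by concentric balls. In the second, take $U=X$ and $f_n=f$.

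**Theorem 2.** *Let $p>1$ and assume (Cap). If (PI) holds, there is $\Lambda\geq1$ such that, for all balls $B$ and all measurable $f$,*
$$\sup_{\kappa>0}\big(M_\kappa(f;B)+I_\kappa(f;B)\big)\lesssim\mathcal E(f;\Lambda B).\tag{1.2}$$
*Conversely, (1.2) implies (PI).*

**Theorem 3.** *Let $p\ge1$ and assume only (Cap). Let $V$ be bounded and open, and let the open set $U$ contain the $\delta$-neighbourhood of $V$ for some $\delta>0$. If $\kappa_n\to0$ and $f_n\to f$ in measure on bounded subsets of $U$, then*
$$\mathcal E(f;V)\lesssim\liminf_{n\to\infty}J_{\kappa_n}(f_n;U).$$

Theorem 2 fails for $p=1$, as the indicator of a Euclidean ball shows [F1].

**Corollary 4 (metric spaces).** *Let $X$ be any doubling space, complete or not, and let $\Psi(t)=t^p$.*

*(a) For $p\ge1$ and every $f$, $\ \mathrm{Ch}_p(f)\lesssim\liminf_{\kappa\to0}J_\kappa(f)$.*

*(b) If $p>1$ and the Lipschitz energy satisfies (PI), then for every $f$,*
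$$\|f\|^p_{\dot M^{1,p}}\sim\sup_{\kappa>0} J_\kappa(f)\sim\liminf_{\kappa\to0}J_\kappa(f).\tag{1.3}$$

*(c) If $X$ is bounded and $p\ge1$, then for every $f$,*
$$\mathrm{Ch}_p(f)\sim\inf\Big\{\liminf_{\kappa\to0}J_\kappa(f_\kappa):f_\kappa\to f\text{ in measure}\Big\}.$$
*The same holds with $\limsup$ in place of $\liminf$.*

*(d) If $X$ is bounded and $p>1$, then (1.3) holds for $J=M$ and all $f$ if and only if $\|f\|_{\dot M^{1,p}}^p\lesssim\mathrm{Ch}_p(f)$ for all $f$.*

**Corollary 5 (fractals).** *In the following two cases, extend the energy by $+\infty$ outside its domain.*

*(a) Let $X$ be complete. Let $(\mathcal E_0,\mathcal F)$ be a strongly local regular Dirichlet form on $L^2(\mu)$ whose heat kernel has upper and lower bounds of the form*
$$\frac{C}{\mu(B(x,t^{1/\beta}))}\exp\Big(-c\big(d(x,y)^\beta/t\big)^{1/(\beta-1)}\Big),\qquad\beta\ge2.$$
*With $p=2$ and $\Psi(t)=t^\beta$, every $f\in L^2(\mu)$ satisfies*
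$$\mathcal E_0(f,f)\sim\sup_{\kappa>0} J_\kappa(f)\sim\liminf_{\kappa\to0}J_\kappa(f).$$

*(b) Let $X$ be the Sierpiński carpet with its self-similar probability measure, and let $1<p<\infty$. Let $(\mathcal E_p,\mathcal F_p)$ be the $p$-energy of Murugan–Shimizu [MS], with $p$-walk dimension $\beta_p$. With $\Psi(t)=t^{\beta_p}$, every measurable $f$ satisfies*
$$\mathcal E_p(f)\sim\sup_{\kappa>0} J_\kappa(f)\sim\liminf_{\kappa\to0}J_\kappa(f).$$

### 1.4. What is new

Corollary 4(b) contains the theorem of [HK]. To my knowledge, the following two advances go beyond all the work cited above.

**General scale functions and singular energy measures.** In Corollary 5(a) with $\beta>2$, the energy measures are singular with respect to $\mu$ [KM]. By (PI), one then has $m_u(B(x,t))^p/\Psi(t)\to0$ for almost every $x$ as $t\to0$. So the infinitesimal lower bound of [HK] gives nothing, and there is no gradient to which its maximal function argument could be applied.

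**The liminf bound without a Poincaré inequality.** Even for $\Psi(t)=t^p$, Theorem 3 extends the criterion of [F2] from $\mathbb R^n$ to all doubling spaces. For $I_\kappa$, it bounds the Cheeger energy and the total variation without the Poincaré inequality and completeness assumed in [DHYYZ]. For these two functionals, it replaces the supremum in the lower bounds of [HYYZ] by a $\Gamma$-liminf.

I do not treat the scale-dependent thresholds considered in [HYYZ, DHYYZ, BPY].

The upper bound rests on a packing estimate, proved by averaging $K$ nested cutoffs and absorbing an error of order $K^{1-p}$. That mechanism is inspired by Keith–Zhong [KZ], although their theorem is used only in Corollary 4(b). The lower bound builds an approximant by successive truncations, and pays energy only on balls with large oscillation. Discrete convolutions are a standard tool, and median differences are also used in [DHYYZ].

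## 2. Preliminaries

By (E1) and (E2), $\Gamma(u)(A)=\Gamma(v)(A)$ whenever $u-v$ is constant on the Borel set $A$. Consequently, if $u\in\mathcal C$ agrees at each point of $A$ with one of $v_1,\dots,v_n\in\mathcal C$, then
$$\Gamma(u)(A)\le\sum_i\Gamma(v_i)(A).\tag{2.1}$$
We refer to these facts as *locality*.

### Nets and partitions of unity

For $k\in\mathbb Z$, let $r_k=2^{-k}$, and let $X_k$ be a maximal set of points with mutual distances at least $r_k$. For $z\in X_k$, put $B_{k,z}=B(z,r_k)$ and $w_{k,z}=w(B_{k,z})$. For fixed $k$ these balls cover $X$, their halves are disjoint, and any fixed dilates of them have bounded overlap.

Let $\phi_{k,z}$ be the cutoff given by (Cap) for $B_{k,z}$. Enumerate $X_k=\{z_1,z_2,\dots\}$ and set
$$\psi_{k,z_i}=\max_{j\le i}\phi_{k,z_j}-\max_{j<i}\phi_{k,z_j}.$$
Here and below, an empty maximum is $0$. Then $0\le\psi_{k,z}\le1_{2B_{k,z}}$ and $\sum_z\psi_{k,z}=1$. Only boundedly many $\phi_{k,z'}$ are nonzero on $2B_{k,z}$, so locality gives $\Gamma(\psi_{k,z})(X)\lesssim w_{k,z}$.

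Any sum $H=\sum_za_z\psi_{k,z}$ belongs to $\mathcal C$. Subtracting the constant $a_z$ and using (E1), we get
$$\Gamma(H)(B_{k,z})\lesssim w_{k,z}\max_{z'\in X_k\cap3B_{k,z}}|a_{z'}-a_z|^p.\tag{2.2}$$

We also fix an ordinary partition of unity $\{\lambda_{k,z}\}_{z\in X_k}$, with $0\le\lambda_{k,z}\le1_{2B_{k,z}}$ and Lipschitz constants $\lesssim1/r_k$. These functions need not belong to $\mathcal C$.

### Oscillations

Define
$$P_f(B,s)=\frac{(\mu\otimes\mu)\{(y,y')\in B\times B:|f(y)-f(y')|>s\}}{\mu(B)^2}.$$
Then, with values in $[0,\infty]$,
$$m_f(B)\le\frac1{\mu(B)^2}\iint_{B\times B}|f(y)-f(y')|\,d\mu\,d\mu=\int_0^\infty P_f(B,s)\,ds\le2m_f(B).\tag{2.3}$$
We also have
$$s^p\int_{\{B(x,t)\subset U\}}P_f(B(x,t),s)\,d\nu(x,t)\lesssim I_s(f;U).\tag{2.4}$$
Indeed, if $y,y'\in B(x,t)$, then $t>d(y,y')/2$, $x\in B(y,t)$, and $\mu(B(x,t))\gtrsim\mu(B(y,t))\gtrsim\mathrm{Vol}(y,y')$. So (2.4) follows from Tonelli's theorem and the bound $\int_r^\infty dt/(t\Psi(t))\lesssim1/\Psi(r)$.

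Let $c_{k,z}$ be a median of $f$ on $B_{k,z}$. This means that each of $\{f\ge c_{k,z}\}$ and $\{f\le c_{k,z}\}$ contains at least half of the measure of that ball. Put
$$\omega_{k,z}(f)=\operatorname{diam}\big\{c_{i,z'}:\ i\in\{k-1,k\},\ z'\in X_i\cap13B_{k,z}\big\}.$$
All the balls $B_{i,z'}$ involved lie in $15B_{k,z}$ and have measure comparable to $\mu(B_{k,z})$. If two of their medians differ by more than $\kappa$, we can pair the upper half of one ball with the lower half of the other. Hence there is $\eta>0$, depending only on the doubling constant, such that
$$\omega_{k,z}(f)>\kappa\ \text{ and }\ 15B_{k,z}\subset B\subset18B_{k,z}\quad\Longrightarrow\quad P_f(B,\kappa)\ge\eta.\tag{2.5}$$

**Lemma 6.** *For $T>0$, let $f^T=\max(-T,\min(f,T))$. Then*
$$\kappa^p\sum_{\substack{(k,z):\ \omega_{k,z}(f^T)>\kappa\\ 18B_{k,z}\subset U}}w_{k,z}\lesssim\min\big\{M_{\eta\kappa/4}(f;U),\ I_\kappa(f;U)\big\}.$$

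*Proof.* The boxes $\frac12B_{k,z}\times(16r_k,17r_k)$ are pairwise disjoint and have $\nu$-measure comparable to $w_{k,z}$. For $(x,t)$ in such a box, $15B_{k,z}\subset B(x,t)\subset18B_{k,z}$.

Suppose that $(k,z)$ occurs in the sum. Since $P_f\ge P_{f^T}$, (2.5) gives $P_f(B(x,t),\kappa)\ge\eta$ on its box. By (2.3), also $m_f(B(x,t))\ge\eta\kappa/2$ there. Sum over the boxes, using (2.4) for the bound by $I_\kappa$. ∎

## 3. The upper bound

**Proposition 7 (packing).** *Let $p>1$ and assume (Cap) and (PI). For $u\in\mathcal C$, $\kappa>0$ and open $U$,*
$$\kappa^p\sum_{\substack{(k,z):\ \omega_{k,z}(u)>\kappa\\ 15\sigma B_{k,z}\subset U}}w_{k,z}\lesssim\Gamma(u)(U).$$

For a single $k$ this is immediate from (PI). The content of the proposition is the summation over all scales.

*Proof.* By homogeneity we may take $\kappa=1$. It suffices to bound $S=\sum_{B\in\mathcal B}w(B)$, where $\mathcal B$ is a finite family of balls $B=15B_{k,z}$ with $(k,z)$ as in the sum. Each of them satisfies $P_u(B,1)\ge\eta$ and $\sigma B\subset U$.

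Split the family according to $k$ modulo $3$. Also colour each $X_k$ with boundedly many colours, so that points of the same colour are at least $120\sigma r_k$ apart. We may therefore assume that any two distinct balls $B,B'\in\mathcal B$ satisfy one of the following:

- their radii differ by a factor of at least $8$;
- their radii are equal and $4\sigma B\cap4\sigma B'=\emptyset$.

**Step 1: generations.** Write $B'\prec B$ if $r_{B'}<r_B$ and $4\sigma B'\cap\sigma B\ne\emptyset$. Since then $r_{B'}\le r_B/8$, we have
$$B'\prec B\quad\Longrightarrow\quad4\sigma B'\subset2\sigma B.\tag{3.1}$$
For $B'\prec B$, let $h(B',B)$ be the largest $n$ for which there is a chain
$$B'=Q_n\prec Q_{n-1}\prec\dots\prec Q_1$$
in $\mathcal B$ with $Q_i\prec B$ for every $i$. Let $\mathcal L_n(B)=\{B'\prec B:h(B',B)=n\}$. We need two facts.

(i) *If $B'\in\mathcal L_{n+1}(B)$ with $n\geq1$, then $B'\prec B''$ for some $B''\in\mathcal L_n(B)$.*

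Take for $B''$ the next member of a longest chain. It has $h(B'',B)\ge n$, and strict inequality would give a longer chain for $B'$.

(ii) *For fixed $B'$, the balls $B$ with $B'\prec B$ have distinct radii. For each integer $K\ge1$, at most $K$ of them satisfy $h(B',B)\le K$.*

By (3.1) their $2\sigma$-dilates intersect, so their radii are distinct. List them as $B_1,B_2,\dots$ by increasing radius. For $i<j$, the ball $4\sigma B_i$ contains $4\sigma B'$ and hence meets $\sigma B_j$. Thus $B_i\prec B_j$. The chain $B'\prec B_1\prec\dots\prec B_{j-1}$ now shows that $h(B',B_j)\ge j$.

**Step 2: averaged cutoffs.** Let $\phi_{B'}$ be the cutoff given by (Cap) for $2\sigma B'$. For an integer $K$ to be chosen, put
$$\chi_{B,n}=\max_{B'\in\mathcal L_n(B)}\phi_{B'},\qquad\chi_B=\frac1K\sum_{n=1}^K\chi_{B,n},\qquad E_B=\sigma B\cap\{\chi_B<1\}.$$
By (i) and (3.1), $\chi_{B,n}=1$ wherever $\chi_{B,n+1}>0$. So for $n\le K$ we have $\chi_B=(n-1+\chi_{B,n})/K$ on $\{0<\chi_{B,n}<1\}$. Outside these $K$ sets, $\chi_B$ takes finitely many values. Locality gives
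$$\Gamma(\chi_B)(X)\le K^{-p}\sum_{n\le K}\Gamma(\chi_{B,n})(X)\lesssim K^{-p}\sum_{n\le K}\ \sum_{B'\in\mathcal L_n(B)}w(B').$$
Summing over $B$ and using (ii), we obtain
$$\sum_B\Gamma(\chi_B)(X)\lesssim K^{1-p}S.\tag{3.2}$$

Next, $\chi_B\le K^{-1}\sum_{B'\prec B}\phi_{B'}$. The distinctness of radii in (ii), together with (1.1), gives
$$\sum_Bw(B)\langle\chi_B\rangle_B\lesssim\frac1K\sum_{B'}w(B')\sum_{B:\,B'\prec B}\frac{\Psi(r_{B'})}{\Psi(r_B)}\lesssim\frac SK.\tag{3.3}$$

Finally,
$$\sum_B1_{E_B}\le K.\tag{3.4}$$
To see this, suppose that $x\in E_{B_0}\cap\dots\cap E_{B_K}$ for distinct balls. Their radii are distinct, and we order them increasingly. Then $B_i\prec B_j$ for $i<j$, so $n:=h(B_0,B_K)\ge K$. Since $x\in\sigma B_0$, we have $\chi_{B_K,n}(x)=1$. By nesting, $\chi_{B_K}(x)=1$, which contradicts $x\in E_{B_K}$.

**Step 3: absorption.** Fix $B\in\mathcal B$ and a median $c$ of $u$ on $B$. Since $P_u(B,1)\ge\eta$, the set $\{|u-c|>1/2\}$ occupies at least the fraction $\eta/2$ of $B$. Hence, for one choice of sign, the function
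$$v=\min\{1,\,2(\pm(u-c))_+\}$$
satisfies $\langle v\rangle_B\ge\eta/4$. It also vanishes on at least half of $B$.

Let $\tilde v=\min(v,1-\chi_B)$. This function is nonnegative and vanishes on at least half of $B$, so $\langle\tilde v\rangle_B\le2m_{\tilde v}(B)$. As $v\le\tilde v+\chi_B$, we get
$$\eta/4\le2m_{\tilde v}(B)+\langle\chi_B\rangle_B.$$
Moreover, $\tilde v=0$ on $\sigma B\setminus E_B$. By locality,
$$\Gamma(\tilde v)(\sigma B)\le2^p\,\Gamma(u)(E_B)+\Gamma(\chi_B)(X).$$
Apply (PI) to $\tilde v$ and use $\langle\chi_B\rangle_B^p\le\langle\chi_B\rangle_B$. This gives
$$w(B)\lesssim\Gamma(u)(E_B)+\Gamma(\chi_B)(X)+w(B)\langle\chi_B\rangle_B.$$
Summing over $B$ and using (3.2)–(3.4),
$$S\le CK\,\Gamma(u)(U)+C(K^{1-p}+K^{-1})S,$$
with $C$ independent of $K$. Since $p>1$, we can fix $K$ so that $C(K^{1-p}+K^{-1})\le1/2$. Since $S<\infty$, the last term can be absorbed. ∎

### Proof of Theorem 2

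Assume (PI) and put $\Lambda=65\sigma$.

**The bound for $I_\kappa$.** First let $u\in\mathcal C$. Let $A_i(s)$ be the union of the balls $B_{i,z}$ with $\omega_{i,z}(u)>s$ and $15\sigma B_{i,z}\subset\Lambda B$. Proposition 7 gives
$$\sum_{i\in\mathbb Z}\frac{\mu(A_i(s))}{\Psi(r_i)}\lesssim s^{-p}\,\Gamma(u)(\Lambda B).\tag{3.5}$$

For each $x$ and $i$, choose $z_i(x)\in X_i$ with $x\in B_{i,z_i(x)}$. By continuity, $c_{i,z_i(x)}\to u(x)$ as $i\to\infty$. If $x,y\in B$ and $r_{k+1}\le d(x,y)<r_k$, telescoping gives
$$|u(x)-u(y)|\le\sum_{i\ge k}\big(\omega_{i,z_i(x)}(u)+\omega_{i,z_i(y)}(u)\big).$$
Since $r_k<4r_B$, every pair $(i,z)$ occurring here satisfies $15\sigma B_{i,z}\subset\Lambda B$.

Let $s_j=c\kappa2^{-jb/(2p)}$, with $c$ chosen so that $\sum_{j\ge0}s_j=\kappa/2$. If $|u(x)-u(y)|>\kappa$, then $x$ or $y$ lies in $A_{k+j}(s_j)$ for some $j\ge0$.

The kernel of $I_\kappa$ is symmetric up to a constant. Its integral in one variable over $\{r_{k+1}\le d(x,y)<r_k\}$ is $\lesssim1/\Psi(r_k)\lesssim2^{-jb}/\Psi(r_{k+j})$. Hence, by (3.5),
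$$I_\kappa(u;B)\lesssim\kappa^p\sum_{j\ge0}2^{-jb}\sum_k\frac{\mu(A_{k+j}(s_j))}{\Psi(r_{k+j})}\lesssim\sum_{j\ge0}2^{-jb/2}\,\Gamma(u)(\Lambda B)\lesssim\Gamma(u)(\Lambda B).$$

The inequality in the definition of $I_\kappa$ is strict. By Fatou's lemma along almost everywhere convergent subsequences, $I_\kappa(\cdot\,;B)$ is therefore lower semicontinuous under convergence in measure. Thus $I_\kappa(f;B)\lesssim\mathcal E(f;\Lambda B)$ for every $f$.

**The bound for $M_\kappa$.** By (2.3) and $P_f\le1$, every ball $Q$ satisfies
$$1_{\{m_f(Q)>\kappa\}}\le\frac2\kappa\int_{\kappa/2}^\infty P_f(Q,s)\,ds.$$
Integrate with respect to $\nu$ and use (2.4). Since $p>1$,
$$M_\kappa(f;B)\lesssim\kappa^{p-1}\int_{\kappa/2}^\infty s^{-p}I_s(f;B)\,ds\lesssim\mathcal E(f;\Lambda B).$$

**The converse.** Let $u\in\mathcal C$ with $m_u(B)>0$. For $(x,t)\in B\times(2r_B,3r_B)$ we have $B\subset B(x,t)\subset4B$, and so $m_u(B(x,t))\ge c\,m_u(B)$. This box has $\nu$-measure $\gtrsim w(B)$. Applying (1.2) on $4B$ with $\kappa=c\,m_u(B)/2$ gives $w(B)m_u(B)^p\lesssim\Gamma(u)(4\Lambda B)$. ∎

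## 4. The lower bound

In this section $p\ge1$, and only (Cap) is assumed.

Fix a nonempty bounded open set $V$, an integer $k_0$, a number $\kappa>0$, and a function $f$ with $|f|\le T$. For $k>k_0$, call $z\in X_k$ *bad* if $\omega_{k,z}(f)>\kappa$. Call every $z\in X_{k_0}$ bad. Put
$$N_k=\sum_{\substack{z\in X_k\text{ bad}\\2B_{k,z}\cap V\ne\emptyset}}w_{k,z},\qquad N=\sum_{k\ge k_0}N_k,\qquad F_k=F_k[f]=\sum_{z\in X_k}c_{k,z}\lambda_{k,z}.$$

**Proposition 8.** *Suppose that $N<\infty$, and let $\ell>k_0$. There are $u\in\mathcal C$ and $Z\subset V$ such that*
$$\Gamma(u)(V)\lesssim\kappa^pN,\qquad\mu(Z)\lesssim\Psi(r_\ell)N,\qquad|u-F_\ell|\lesssim(\ell-k_0)\kappa\ \text{ on }V\setminus Z.$$
*The constants do not depend on $T$.*

The functions $F_k$ can drift over many scales even where no point is bad. We first subtract this drift. We then follow the corrected functions by members of $\mathcal C$ that are changed only near bad points.

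*Proof.* For $k\ge k_0$, put
$$\chi_k=\max_{z\in X_k\text{ bad}}\phi_{k,z},\qquad G_k=\{\chi_k<1\},\qquad W_k=V\cap\{\chi_k>0\}.$$
Thus $G_{k_0}=\emptyset$ and $V\setminus G_k\subset W_k$. The set $W_k$ is covered by the balls $2B_{k,z}$ counted in $N_k$. Doubling and locality give
$$\Gamma(\chi_k)(V)\lesssim N_k,\qquad\mu(W_k)\lesssim\Psi(r_k)N_k,\qquad\sum_{\substack{z\in X_k\\B_{k,z}\cap W_k\ne\emptyset}}w_{k,z}\lesssim N_k.\tag{4.1}$$

**Step 1: removing the drift.** Let $k>k_0$ and $x\in G_k$. Choose $z\in X_k$ with $x\in B_{k,z}$. Since $\phi_{k,z}(x)=1$, the point $z$ is not bad. So all medians $c_{i,z'}$ with $i\in\{k-1,k\}$ and $d(x,z')<12r_k$ lie in one interval of length $\kappa$. On $B(x,8r_k)$, both $F_{k-1}$ and $F_k$ therefore take values in that interval and are $C\kappa/r_k$-Lipschitz.

It follows that the restriction of $F_k-F_{k-1}$ to $G_k$ is bounded by $\kappa$ and is $C\kappa/r_k$-Lipschitz. For points at distance at least $8r_k$, the Lipschitz bound comes from the uniform bound. By McShane's extension theorem and truncation, this restriction extends to a $C\kappa/r_k$-Lipschitz function $h_k:X\to[-\kappa,\kappa]$. If $G_k$ is empty, take $h_k=0$.

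Define
$$g_k=F_k-\sum_{k_0<j\le k}h_j\qquad(k\ge k_0).$$
Summing a geometric series shows that $g_k-F_k$ is $C\kappa/r_k$-Lipschitz on $X$. Also $|g_k-F_k|\le(k-k_0)\kappa$. Hence there is a constant $C_0$ such that, for $k>k_0$ and $x\in G_k$,
$$g_k(x)=g_{k-1}(x),\qquad\operatorname*{osc}_{B(x,8r_k)}g_i\le C_0\kappa\quad(i=k-1,k).\tag{4.2}$$

Now put
$$H_k=\sum_{z\in X_k}g_k(z)\psi_{k,z}\in\mathcal C.$$
For $k>k_0$ and $i\in\{k-1,k\}$, we have
$$|H_i-g_i|\le C_0\kappa\ \text{ on }G_k,\qquad\Gamma(H_i)(W_i\cap G_k)\lesssim\kappa^pN_i.\tag{4.3}$$
The first bound is immediate from (4.2). For the second, note that if $B_{i,z}$ contains a point $x\in G_k$, then $3B_{i,z}\subset B(x,8r_k)$. So (2.2) gives $\Gamma(H_i)(B_{i,z})\lesssim\kappa^pw_{i,z}$, and we sum using (4.1).

On every ball $3B_{k,z}$, the oscillation of $g_k$ is at most $2T+C\kappa$. The same argument therefore gives the crude bound
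$$\Gamma(H_k)(W_k)\lesssim(T+\kappa)^pN_k.\tag{4.4}$$

**Step 2: successive truncations.** Set $u_{k_0}=H_{k_0}$. For $k>k_0$, define
$$H_k^\pm=H_k\pm2C_0\kappa(1-\chi_k),\qquad u_k=\max\{H_k^-,\min\{u_{k-1},H_k^+\}\}\in\mathcal C.$$
At every point, $u_k$ lies between $u_{k-1}$ and $H_k$. Outside $G_k$ we have $u_k=H_k$, and this also holds for $k=k_0$.

We claim that, for $k>k_0$,
$$|u_{k-1}-g_k|\le C_0\kappa\quad\text{and}\quad|u_k-g_k|\le C_0\kappa\qquad\text{on }G_k.\tag{4.5}$$
Let $x\in G_k$, so that $g_k(x)=g_{k-1}(x)$. If $x\in G_{k-1}$, the first inequality follows by induction. If $x\notin G_{k-1}$, which is always the case for $k=k_0+1$, then $u_{k-1}(x)=H_{k-1}(x)$, and the first inequality follows from (4.3). Thus both $u_{k-1}(x)$ and $H_k(x)$ lie within $C_0\kappa$ of $g_k(x)$. So does $u_k(x)$, which proves (4.5).

In particular, $|u_{k-1}-H_k|\le2C_0\kappa$ on $G_k$. Hence
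$$u_k=u_{k-1}\quad\text{on }\{\chi_k=0\}.\tag{4.6}$$

**Step 3: the energy.** Let $e_k=\Gamma(u_k)(V\cap G_k)$, so that $e_{k_0}=0$. By (4.6), the part of $V\cap G_k$ where $u_k\ne u_{k-1}$ lies in $W_k$. There $u_k$ equals $H_k^+$ or $H_k^-$. By locality, (E1), (4.1) and (4.3),
$$e_k\le\Gamma(u_{k-1})(V\cap G_k)+\sum_\pm\Gamma(H_k^\pm)(W_k\cap G_k)\le\Gamma(u_{k-1})(V\cap G_k)+C\kappa^pN_k.$$
On $V\setminus G_{k-1}\subset W_{k-1}$ we have $u_{k-1}=H_{k-1}$. Therefore
$$\Gamma(u_{k-1})(V\cap G_k)\le e_{k-1}+\Gamma(H_{k-1})(W_{k-1}\cap G_k)\le e_{k-1}+C\kappa^pN_{k-1}.$$
The coefficient of $e_{k-1}$ is exactly one, so iteration gives $e_k\lesssim\kappa^pN$ for all $k$. Together with (4.4), this yields
$$\Gamma(u_k)(V)\le e_k+\Gamma(H_k)(W_k)\lesssim\kappa^pN+(T+\kappa)^pN_k.$$
Since $0<N<\infty$, we can choose $k>\ell$ with $(T+\kappa)^pN_k\le\kappa^pN$. Let $u=u_k$.

**Step 4: the approximation.** Put $Z=\bigcup_{j>\ell}W_j$. By (4.1), $\mu(Z)\lesssim\Psi(r_\ell)N$. A point $x\in V\setminus Z$ belongs to $G_j$ for all $j>\ell$, so $g_k(x)=g_\ell(x)$ by (4.2). Then (4.5) gives
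$$|u(x)-F_\ell(x)|\le C_0\kappa+|g_\ell(x)-F_\ell(x)|\le(C_0+\ell-k_0)\kappa.\qquad∎$$

### Proof of Theorem 3

We may assume that $V\neq\emptyset$. Passing to a subsequence, we may also assume that the numbers $J_{\kappa_n}(f_n;U)$ are finite and converge to the lower limit $L<\infty$. Put $s_n=\kappa_n$ if $J=I$, and $s_n=4\kappa_n/\eta$ if $J=M$.

Fix $T>0$, and fix $k_0$ with $20r_{k_0}<\delta$. Let $N^{(n)}$ be the number $N$ associated with $f_n^T$ and the threshold $s_n$. The term $N_{k_0}$ is finite and independent of $n$. Every other pair $(k,z)$ counted in $N^{(n)}$ satisfies $18B_{k,z}\subset U$. Lemma 6 therefore gives
$$\limsup_ns_n^pN^{(n)}\lesssim L.$$

For large $n$, apply Proposition 8 with $\ell_n=\lceil s_n^{-1/2}\rceil$. We obtain $v_n\in\mathcal C$ and $Z_n\subset V$ with $\limsup_n\Gamma(v_n)(V)\lesssim L$. By (1.1),
$$\mu(Z_n)=O(2^{-b\ell_n}s_n^{-p})\to0.$$
Also $(\ell_n-k_0)s_n\to0$. Hence $v_n-F_{\ell_n}[f_n^T]\to0$ in measure on $V$.

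A median $c$ of a function $g$ on a ball $B$ satisfies $|c-a|\le2\langle|g-a|\rangle_B$ for every $a\in\mathbb R$. Writing $Q_n(x)=B(x,3r_{\ell_n})$, we deduce that
$$|F_{\ell_n}[f_n^T](x)-f^T(x)|\lesssim\langle|f_n^T-f^T|\rangle_{Q_n(x)}+\langle|f^T-f^T(x)|\rangle_{Q_n(x)}.$$
By bounded convergence, $f_n^T\to f^T$ in $L^1$ of the $\delta$-neighbourhood of $V$. So the first term tends to zero in $L^1(V)$, by Tonelli's theorem and doubling. The second term tends to zero almost everywhere, by Lebesgue's differentiation theorem.

Thus $v_n\to f^T$ in measure on $V$, and $\mathcal E(f^T;V)\lesssim L$ with a constant independent of $T$. Let $T\to\infty$ and use the lower semicontinuity of $\mathcal E(\cdot\,;V)$. ∎

## 5. Proofs of the corollaries

### Proof of Corollary 4

Part (a) is Theorem 3 for the Lipschitz energy.

We use two standard facts for $p>1$. First, if $h$ is a Hajłasz gradient of $f$, then $m_f(B(x,t))\le4t\,\mathcal Mh(x)$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Integrating in $t$, as in [HK, Section 5], and using (a), we get on every doubling space
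$$\mathrm{Ch}_p(f)\lesssim\liminf_{\kappa\to0}M_\kappa(f)\le\sup_{\kappa>0} M_\kappa(f)\lesssim\|f\|_{\dot M^{1,p}}^p.\tag{5.1}$$
Second, the Hajłasz seminorm on a ball is lower semicontinuous under almost everywhere convergence, and $\|f\|_{\dot M^{1,p}}=\sup_B\|f\|_{\dot M^{1,p}(B)}$. Both statements follow from weak compactness in $L^p$ and Mazur's lemma, applied to the gradients.

**(b)** By Theorem 1 and (5.1), it suffices to show that $\|f\|^p_{\dot M^{1,p}}\lesssim\mathrm{Ch}_p(f)$.

The Keith–Zhong theorem [KZ, Theorem 1.0.1] concerns complete doubling spaces. It states that the $(1,p)$-Poincaré inequality for the pairs $(u,\operatorname{Lip}u)$, with $u$ Lipschitz, implies the $(1,q)$-inequality for some $q\in[1,p)$.

We apply it on the completion $\hat X$ with the measure $\hat\mu(A)=\mu(A\cap X)$, a standard device (cf. [BB]). Lipschitz functions extend uniquely to $\hat X$, and by density the extension does not change $\operatorname{Lip}u$ on $X$. Comparing a ball of $\hat X$ with balls centred at a nearby point of $X$ shows that doubling and the Poincaré inequality pass to $\hat X$. The resulting $(1,q)$-inequality restricts to $X$, with some dilation constant $\sigma'$.

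Telescoping now shows that, for $u\in\mathcal C$, the function
$$C\big(\mathcal M(1_{5\sigma'B}(\operatorname{Lip}u)^q)\big)^{1/q}$$
is a Hajłasz gradient of $u$ on $B$. Since $q<p$, this gives $\|u\|^p_{\dot M^{1,p}(B)}\lesssim\Gamma(u)(5\sigma'B)$. The second fact above completes the proof.

**(c)** The lower bound is Theorem 3 with $U=V=X$. For the upper bound, let $u$ be Lipschitz and put
$$L_\delta(x)=\sup_{0<d(x,y)<\delta}\frac{|u(y)-u(x)|}{d(x,y)},$$
with $\sup\emptyset=0$. For $t<\delta$ we have $m_u(B(x,t))\le2tL_\delta(x)$. For $d(x,y)<\delta$ we have $|u(x)-u(y)|\le d(x,y)L_\delta(x)$. Integrating in $t$, or over dyadic annuli, gives
$$J_\kappa(u)\lesssim\int_X L_\delta^p\,d\mu+\kappa^p\delta^{-p}\mu(X).$$
Let $\kappa\to0$ and then $\delta\to0$. This yields
$$\limsup_{\kappa\to0}J_\kappa(u)\lesssim\int_X(\operatorname{Lip}u)^p\,d\mu.\tag{5.2}$$
If $\mathrm{Ch}_p(f)<\infty$, choose Lipschitz functions $u_j\to f$ in measure whose energies tend to $\mathrm{Ch}_p(f)$. Then take $f_\kappa=u_{j(\kappa)}$, with $j(\kappa)\to\infty$ sufficiently slowly.

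**(d)** Sufficiency follows from (5.1). Conversely, (1.3) and (5.2) give $\|u\|^p_{\dot M^{1,p}}\lesssim\int(\operatorname{Lip}u)^p\,d\mu$ for Lipschitz $u$. Lower semicontinuity then gives $\|f\|^p_{\dot M^{1,p}}\lesssim\mathrm{Ch}_p(f)$ for all $f$. ∎

### Identification of closed energies

**Lemma 9.** *Let $p>1$ and assume (Cap) and (PI). Let $\mathcal E_0:L^p(\mu)\to[0,\infty]$ be lower semicontinuous, with $\mathcal E_0(u)=\Gamma(u)(X)$ for all $u\in\mathcal C$ of bounded support. Suppose that every $f$ with $\mathcal E_0(f)<\infty$ is an $L^p$-limit of such functions $u_n$ with $\mathcal E_0(u_n)\to\mathcal E_0(f)$. Then $\mathcal E\le\mathcal E_0\lesssim\mathcal E$ on $L^p(\mu)$.*

*Proof.* The first inequality is immediate. For the second, let $f\in L^p$ with $\mathcal E(f)<\infty$. Put $a_{k,z}=\langle f\rangle_{B_{k,z}}$ and $f_k=\sum_za_{k,z}\psi_{k,z}$. Then $f_k\to f$ in $L^p$, by Lebesgue differentiation and the bound $|f_k|\lesssim\mathcal Mf$. By (2.2),
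$$\Gamma(f_k)(X)\lesssim\sum_zw_{k,z}\,m_f(4B_{k,z})^p\lesssim\mathcal E(f).$$
To justify the last step, restrict the sum to finitely many $z$, and let $V$ be the union of the corresponding balls $4\sigma B_{k,z}$. For $u\in\mathcal C$ in place of $f$, the finite sum is $\lesssim\Gamma(u)(V)$ by (PI) and bounded overlap. By (2.3) and Fatou's lemma, the finite sum for $f$ is then $\lesssim\mathcal E(f;V)$.

We also have $\sum_z|a_{k,z}|^pw_{k,z}\lesssim\|f\|_p^p/\Psi(r_k)<\infty$. So the finite partial sums of $f_k$ converge to $f_k$ in $L^p$ and, by (2.2), in the seminorm $\Gamma(\cdot)(X)^{1/p}$. Lower semicontinuity gives $\mathcal E_0(f_k)\le\Gamma(f_k)(X)$, and then $\mathcal E_0(f)\lesssim\mathcal E(f)$. ∎

### Proof of Corollary 5

**(a)** Closed bounded subsets of $X$ are compact. Take $\mathcal C=\mathcal F_{\rm loc}\cap C(X)$, and let $\Gamma$ be the energy measure, normalised so that $\Gamma(u)(X)=\mathcal E_0(u,u)$ for $u\in\mathcal F$.

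Property (E1) is the Cauchy–Schwarz inequality for energy measures. Property (E2) holds because the image of $\Gamma(u)$ under $u$ is absolutely continuous with respect to Lebesgue measure [CF, Theorem 4.3.8].

Under volume doubling, the stated heat kernel bounds imply (Cap) and the inequality
$$\int_B|u-\langle u\rangle_B|^2\,d\mu\lesssim r_B^\beta\,\Gamma(u)(\sigma B);$$
see [BBK], [GHL] and [KM, Section 3]. So (PI) holds. Closedness and regularity of the form give the hypotheses of Lemma 9, and Theorem 1 applies.

**(b)** We use the following results of [MS, Theorems 1.1, 1.2 and 1.5].

- The space $\mathcal F_p$, with norm $\|\cdot\|_p+\mathcal E_p(\cdot)^{1/p}$, is a reflexive Banach space. It is stable under composition with Lipschitz functions, and $\mathcal F_p\cap C(X)$ is dense in it.
- There are energy measures $\Gamma(u)$ of total mass $\mathcal E_p(u)$ that satisfy (E1). For continuous $u,v\in\mathcal F_p$, the measures $\Gamma(u)$ and $\Gamma(v)$ agree on any Borel set where $u-v$ is constant.
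- (Cap) holds with $\Psi(t)=t^{\beta_p}$, and $\int_B|u-\langle u\rangle_B|^p\,d\mu\lesssim r_B^{\beta_p}\,\Gamma(u)(\sigma B)$.

Thus $\mathcal C=\mathcal F_p\cap C(X)$ defines a local $p$-energy satisfying (Cap) and (PI). Reflexivity makes $\mathcal E_p$ lower semicontinuous on $L^p$, so Lemma 9 applies.

Finally, suppose that $f$ is measurable and $\mathcal E(f)<\infty$. The Poincaré inequality on the whole carpet and Fatou's lemma give $\iint|f(x)-f(y)|^p\,d\mu\,d\mu<\infty$, so $f\in L^p$. Hence $\mathcal E\sim\mathcal E_p$ for all measurable functions, and Theorem 1 applies. ∎
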